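# A short proof of the characterization of dual quermassintegrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alonso-Gutiérrez, Henk and Hernández Cifre characterized the tuples of dual quermassintegrals of two star bodies. We give a one-page proof whose only tool is the supporting hyperplane theorem. Once the ratio of the two radial functions is fixed, the problem becomes linear, and comparing two dual cones gives necessity and sufficiency together.

## 1. Introduction

Let $n\ge2$, let $S$ be the unit sphere of $\mathbb R^n$, and let $\sigma$ be spherical Lebesgue measure. Write $\mathcal P$ for the set of strictly positive continuous functions on $S$. A *star body* is a set
$$K=\{ru:\ u\in S,\ 0\le r\le\rho_K(u)\},\qquad \rho_K\in\mathcal P .$$
The *dual quermassintegrals* of star bodies $K,L$, introduced by Lutwak [6], are
$$\widetilde W_i(K,L)=\frac1n\int_S\rho_K^{\,n-i}\rho_L^{\,i}\,d\sigma,\qquad i\in\mathbb R .$$
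In particular, $\widetilde W_0(K,L)$ is the volume of $K$.

Fix a finite set $I\subset\mathbb R$ with $0\in I$, and put
$$\widetilde W(K,L)=\bigl(\widetilde W_i(K,L)\bigr)_{i\in I},\qquad \gamma(t)=(t^i)_{i\in I},\qquad C_{a,b}=\operatorname{pos}\gamma([a,b])\subset\mathbb R^I .$$
Here $\operatorname{pos}$ denotes the set of finite nonnegative linear combinations. The following is the main theorem of [1], a dual counterpart of Shephard's theorem for two convex bodies [8].

**Theorem 1** ([1, Theorem 1.1]). *Let $\omega=(\omega_i)_{i\in I}$ be a tuple of positive numbers. There are star bodies $K,L\subset\mathbb R^n$ with $\widetilde W(K,L)=\omega$ if and only if*

- **(A)** *$\omega\in\operatorname{int}C_{a,b}$ for some $0<a<b$, or*
- **(B)** *$\omega=\omega_0\gamma(\lambda)$ for some $\lambda>0$.*

*In case (B) one can take $L=\lambda K$, and if $\#I\ge3$, every pair realizing $\omega$ has $L=\lambda K$.*

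The last sentence covers both readings of the clause "in this case $L=\lambda K$" in [1]. The condition $\#I\ge3$ is needed for the stronger reading, since for $\#I\le2$ every positive tuple satisfies (B).

### Previous work

The proof in [1] is the only one I know. (A different characterization for $n=3$ is given in [4].) It takes $K$ to be a ball and looks for $L$, which is a nonlinear problem in $\rho_L$. It has three main ingredients.

1. Riesz's representation theorem, and a refinement giving positive continuous densities, are quoted from [5].
2. From these, the interior of the moment body is described by measures of full support on $[a,b]$ ([1, Lemma 2.3]).
3. Such a measure is turned into a radial function. This uses a generalized inverse of its distribution function, a rearrangement on the sphere and the layer-cake formula ([1, Lemma 2.2]).

### What is new

We fix the ratio $\rho_L/\rho_K$ and let $K$ vary. The problem is then linear in $\rho_K^n$, and this gives a sharper statement.

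**Proposition 2.** *Let $0<a<b$, and let $f$ be any continuous map of $S$ onto $[a,b]$. Then*
$$\bigl\{\widetilde W(K,L):\ K,L\text{ star bodies},\ \rho_L=f\rho_K\bigr\}=\operatorname{int}C_{a,b}.$$

Thus the ratio can be prescribed in advance, and only its range matters. The proof uses no theorem on the moment problem. It never produces a measure on $[a,b]$, so nothing has to be inverted or transferred to the sphere. The one quoted result, the supporting hyperplane theorem, is also used in [1].

Some of the ideas are known. Formula (2) below appears in the necessity part of [1], and Step 2 is the usual strict positivity argument, as in [1, Lemma 2.3]. The principle that interior points of moment cones correspond to positive densities is classical [5]. It is developed in [2] and, including on spheres, in [3]. The case needed here is proved in full. The contribution is to choose the unknown so that the density itself is the star body.

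Section 2 contains the complete proof. Section 3 is an independent complement.

## 2. The proof

A *convex cone* is a nonempty set $D\subset\mathbb R^I$ closed under addition and under multiplication by positive scalars. It need not be topologically closed. Its dual is $D^*=\{y:\langle y,z\rangle\ge0\text{ for all }z\in D\}$. We use the standard fact
$$x\in\operatorname{int}D\iff\langle y,x\rangle>0\ \text{ for all }y\in D^*\setminus\{0\}.\tag{1}$$

Indeed, if $x\in\operatorname{int}D$ and $y\in D^*\setminus\{0\}$, then $x-\varepsilon y\in D$ for some $\varepsilon>0$, so $\langle y,x\rangle\ge\varepsilon|y|^2>0$. If $x\notin\operatorname{int}D$, the supporting hyperplane theorem [7, §11] gives $y\ne0$ with $\langle y,x\rangle\le\langle y,z\rangle$ for all $z\in D$. Replacing $z$ by $sz$ and letting $s\to\infty$ and $s\to0$ gives $y\in D^*$ and $\langle y,x\rangle\le0$.

By the definition of $\widetilde W$,
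$$\widetilde W(K,L)=\int_S\gamma(f)\,g\,d\sigma,\qquad\text{where } f=\frac{\rho_L}{\rho_K},\quad g=\frac{\rho_K^{\,n}}{n}.\tag{2}$$
Every pair $f,g\in\mathcal P$ occurs here: take $\rho_K=(ng)^{1/n}$ and $\rho_L=f\rho_K$.

**Proof of Proposition 2.** Write $C=C_{a,b}$. By (2), the set in question is
$$U=\{x_g:g\in\mathcal P\},\qquad x_g=\int_S\gamma(f)\,g\,d\sigma .$$
Since $x_g$ is linear in $g$, the set $U$ is a convex cone. For $y\in\mathbb R^I$, let $p_y$ be the continuous function $\sum_{i\in I}y_if^i$ on $S$. Then
$$\langle y,x_g\rangle=\int_Sp_y\,g\,d\sigma .\tag{3}$$
Since $f(S)=[a,b]$, we have $y\in C^*$ if and only if $p_y\ge0$.

*Step 1: $\operatorname{int}U=\operatorname{int}C$.* If $p_y\ge0$, then $y\in U^*$ by (3). Conversely, let $y\in U^*$ and put $h=\max(-p_y,0)$. Taking $g=h+\varepsilon$ in (3) and letting $\varepsilon\downarrow0$ gives $-\int_Sh^2\,d\sigma\ge0$. Hence $h=0$, that is, $p_y\ge0$. So $U^*=C^*$, and by (1) the two cones have the same interior.

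*Step 2: $U=\operatorname{int}U$.* Let $y\in U^*\setminus\{0\}$, so that $p_y\ge0$. The functions $t^i$ are linearly independent on $[a,b]$, being eigenfunctions of $t\,\frac{d}{dt}$ with distinct eigenvalues. Hence $p_y\not\equiv0$, and the integral in (3) is positive for every $g\in\mathcal P$. By (1), every $x_g$ lies in $\operatorname{int}U$. ∎

**Proof of Theorem 1.** Suppose that $\omega=\widetilde W(K,L)$. Since $S$ is compact and connected, $f=\rho_L/\rho_K$ maps it onto an interval $[a,b]\subset(0,\infty)$. If $a<b$, Proposition 2 gives (A). If $a=b$, then $L=aK$, and (2) gives (B) with $\lambda=a$.

Conversely, in case (A) apply Proposition 2 with $f(u)=a+(b-a)u_1^2$. In case (B) take any star body $K$ of volume $\omega_0$, and $L=\lambda K$.

For the last assertion, suppose that $\widetilde W(K,L)=\omega_0\gamma(\lambda)$ and that $I$ contains nonzero elements $i<j$. The function
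$$q(t)=\frac{t^j-1}{j}-\frac{t^i-1}{i},\qquad t>0,$$
vanishes at $1$ and is positive elsewhere, because $q'(t)=t^{j-1}-t^{i-1}$ has the sign of $t-1$. With $f,g$ as in (2), we have $\int_S(f/\lambda)^kg\,d\sigma=\omega_0$ for $k=0,i,j$. Hence $\int_Sq(f/\lambda)\,g\,d\sigma=0$. This forces $f\equiv\lambda$, that is, $L=\lambda K$. ∎

## 3. Complement: prescribing one body

The construction in [1] also shows that $K$ may be taken to be a ball, although this is not part of the theorem. This too has a short proof without moment theory, and the ball can be replaced by any star body.

**Proposition 3.** *If $\omega$ satisfies (A) or (B), then for every star body $K$ of volume $\omega_0$ there is a star body $L$ with $\widetilde W(K,L)=\omega$.*

*Proof.* In case (B) take $L=\lambda K$. In case (A), the point $\omega-\varepsilon\int_a^b\gamma(t)\,dt$ lies in $C_{a,b}$ for some $\varepsilon>0$. Thus
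$$\omega=\varepsilon\int_a^b\gamma(t)\,dt+\sum_{k=1}^Nc_k\gamma(t_k),\qquad c_k\ge0,\quad a\le t_1<\dots<t_N\le b .$$
Let $\varphi(s)$ be the position at time $s$ of a point that moves from $a$ to $b$ at speed $1/\varepsilon$ and pauses for time $c_k$ at each $t_k$. The trip lasts $\varepsilon(b-a)+\sum_kc_k=\omega_0$. The function $\varphi$ is continuous and piecewise linear, and $\int_0^{\omega_0}\gamma(\varphi(s))\,ds=\omega$.

We transfer $\varphi$ to the sphere as in [1, Lemma 2.2]. Put $g=\rho_K^n/n$ and $F(r)=\int_{\{|u_1|\le r\}}g\,d\sigma$. The sets $\{|u_1|=r\}$ are null, and the zones between them have positive measure. So $F$ is an increasing homeomorphism from $[0,1]$ onto $[0,\omega_0]$. Consequently $H(u)=F(|u_1|)$ satisfies $\int_{\{H\le s\}}g\,d\sigma=s$ for $0\le s\le\omega_0$. In other words, $H$ carries $g\,d\sigma$ to Lebesgue measure on $[0,\omega_0]$.

Define $L$ by $\rho_L=(\varphi\circ H)\rho_K$. By (2),
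$$\widetilde W(K,L)=\int_S\gamma(\varphi\circ H)\,g\,d\sigma=\int_0^{\omega_0}\gamma(\varphi(s))\,ds=\omega .\qquad\blacksquare$$

## References

[1] D. Alonso-Gutiérrez, M. Henk and M. A. Hernández Cifre, *A characterization of dual quermassintegrals and the roots of dual Steiner polynomials*, Adv. Math. **331** (2018), 565–588. Numbering follows arXiv:1707.01675.

[2] C.-G. Ambrozie, *A Riesz–Haviland type result for truncated moment problems with solutions in $L^1$*, J. Operator Theory **71** (2014), 85–93.

[3] G. Blekherman and J. B. Lasserre, *The truncated K-moment problem for closure of open sets*, J. Funct. Anal. **263** (2012), 3604–3616. Corrected version: arXiv:1108.0627.

[4] M. A. Hernández Cifre and M. Tárraga, *On the (dual) Blaschke diagram*, preprint version at webs.um.es/mhcifre.

[5] M. G. Kreĭn and A. A. Nudel'man, *The Markov Moment Problem and Extremal Problems*, Transl. Math. Monogr. 50, Amer. Math. Soc., 1977.

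[6] E. Lutwak, *Dual mixed volumes*, Pacific J. Math. **58** (1975), 531–538.

[7] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[8] G. C. Shephard, *Inequalities between mixed volumes of convex sets*, Mathematika **7** (1960), 125–138.
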